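\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\def\Z{\mathbb Z}
\newcommand{\ia}{\mathfrak a}
\newcommand{\im}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{On disjoint additive bases of abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence in a finite abelian group is called an {\em additive basis}
if its subsequence sums cover the group.

Jaeger, Linial, Payan and Tarsi conjectured that any $c(p)$ linear bases
of $\Z_p^n$ together form an additive basis, where $c(p)$ does not depend
on $n$. Keevash and Zhou recently proved this with $c(p)=2p-2$.

We determine, to within one, how many disjoint additive bases are forced
by a given number of generating sets. In an abelian $p$-group of exponent
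$q$, any $k$ generating sets contain $N$ disjoint additive bases if
$k\ge N(q-1)+q/2$, while $k\ge N(q-1)$ is necessary. This follows from a
Hall-type criterion for a sum of arbitrary sets to cover the group. The
method also shows that $k$ invertible matrices over $\Z_p$ have a common
nowhere-zero point if $p\ge 4k$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $q>1$ is a power of $p$, and $\Z_q$ is the
group of residues modulo $q$.

Let $X$ be a finite sequence of elements of a finite abelian group $G$.
As in \cite{HLS}, we put
$$
S_X^0=\sum_{x\in X}\{0,x\}.
$$
We call $X$ an {\em additive basis} of $G$ if $S_X^0=G$. Any further term
then makes $X$ {\em complete}, meaning that every element of $G$ is a
nonempty subsequence sum. Unions of sequences are taken with repetitions,
and two subsequences are {\em disjoint} if their index sets are disjoint.

Erd\H{o}s and Heilbronn \cite{EH} asked how many distinct nonzero residues
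modulo a prime force completeness, and Olson \cite{OL68} found the sharp
constant. Vu \cite{VU} considered sets of generators of an arbitrary
cyclic group $\Z_n$. Hamidoune, Llad\'o and Serra \cite{HLS} proved that
such a set is complete once it has more than $1+2\sqrt{n-4}$ elements.

In a group of larger rank, generators have to be replaced by generating
sets. Distinctness then no longer gives a square root: for $n\ge2$ the
$p-2$ bases $\{ce_1,\ldots,ce_{n-1},e_n+ce_1\}$, $1\le c\le p-2$, of
$\Z_p^n$ have no common vectors, and their union is not an additive basis.
The difficulty is to obtain bounds that do not depend on the rank.

Jaeger, Linial, Payan and Tarsi \cite{JLPT} conjectured that the union of
any $c(p)$ linear bases of $\Z_p^n$ is an additive basis. Alon, Linial and
Meshulam \cite{ALM} showed that $O_p(\log n)$ bases suffice. After Yu had
settled the case $p=3$, the conjecture was proved by Keevash \cite{KE} and
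independently by Zhou, with $c(p)=2p-2$; see \cite{KE} for this history.
The strong form of the conjecture asserts that $p$ bases suffice.

We consider the corresponding packing problem. By grouping the bases, the
result just quoted gives $\lfloor k/(2p-2)\rfloor$ disjoint additive bases
in a union of $k$ linear bases, and the strong conjecture would give
$\lfloor k/p\rfloor$. We prove that the true rate is $k/(p-1)$, with an
error that depends neither on $k$ nor on the rank.

\begin{theorem}\label{main}
Let $G$ be an abelian $p$-group of exponent $q$ and rank $n$, and let $A$
be the union of $k$ generating sets of $G$. If
$$
k\ge N(q-1)+\frac q2,
$$
then $A$ contains $N$ disjoint additive bases of $G$, each with $(q-1)n$
terms.
\end{theorem}

Suppose that $A$ consists of $k$ copies of one basis of $G$. Every additive
basis in $A$ uses at least $q-1$ copies of each basis element of order $q$,
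so there are at most $\lfloor k/(q-1)\rfloor$ disjoint ones. Thus, for
every $G$ and every $k$, the number of disjoint additive bases that can be
guaranteed is
$$
\Big\lfloor \frac{k}{q-1}\Big\rfloor \quad\mbox{ or }\quad
\Big\lfloor \frac{k}{q-1}\Big\rfloor-1 .
$$
It is the first of these if the remainder of $k$ modulo $q-1$ is at least
$q/2$.

There is also an estimate of this precision for each individual sequence.
For a sequence $A$ in $\Z_p^n$, put
$$
\sigma(A)=\min_F\frac{\mbox{number of terms of $A$ outside $F$}}{\codim F},
$$
where $F$ runs over the proper subspaces. By a theorem of Edmonds \cite{ED},
the largest number of disjoint linear bases in $A$ is
$\lfloor\sigma(A)\rfloor$. Call a sequence of $(p-1)n$ column vectors a
{\em permanental basis} if its matrix, with every row taken $p-1$ times,
has nonzero permanent modulo $p$. Such a sequence is an additive basis
\cite{ALM}.

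\begin{theorem}\label{minmax}
For every sequence $A$ in $\Z_p^n$, the largest number of disjoint
permanental bases in $A$ is $\lfloor\sigma(A)/(p-1)\rfloor$ or
$\lfloor\sigma(A)/(p-1)\rfloor-1$.
\end{theorem}

Behind both theorems is a criterion for sums of arbitrary sets. Let
$W_1,\ldots,W_m$ be subspaces of a vector space $V$. A {\em flat} is a sum
of some of the $W_i$, the empty sum $0$ included. For a flat $F$ put
$$
w(F)=|\{i:\ W_i\not\subset F\}|.
$$
For a flat $F\ne V$, let $h(F)$ be the largest $s$ for which there is a
chain of flats $F=F_1\subsetneq\cdots\subsetneq F_s\subsetneq V$.

\begin{theorem}\label{hall}
Let $A_1,\ldots,A_m$ be subsets of $G=\Z_q^n$ containing $0$, and let
$W_i$ be the span of the image of $A_i$ in $V=G/pG$. Assume that
\begin{equation}\label{cond}
w(F)\ge (q-1)\codim F+\frac q2\,\big(h(F)-1\big)
\end{equation}
for every flat $F\neq V$. Then one can choose an element from each of
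$(q-1)n$ of the sets $A_i$ so as to form an additive basis. In particular
$A_1+\cdots+A_m=G$.
\end{theorem}

The sets $A_i=\{0,e_1,\ldots,e_n\}$ show that the first term of
(\ref{cond}) cannot be lowered. The point is that the second term counts
the steps of a chain and ignores their dimensions. Passing from $G$ to
$G^N$ multiplies all dimensions by $N$ and leaves the chains unchanged.

Our method applies as well to the opposite situation, in which only a few
values of each of many linear forms are forbidden.

\begin{theorem}\label{avoid}
Let $\ell_1,\ldots,\ell_t$ be nonzero linear forms on $\Z_p^n$ and let
$B_1,\ldots,B_t\subset\Z_p$. Assume that
$$
\sum_{i:\ \ell_i\in F}(|B_i|+1)\le \frac p2\,(\dim F+1)
$$
for every space $F$ of linear forms. Then there is a $u\in\Z_p^n$ with
$\ell_i(u)\notin B_i$ for all $i$. In particular, if $M_1,\ldots,M_k$ are
invertible $n\times n$ matrices over $\Z_p$ and $p\ge4k$, then for some $u$
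none of the vectors $M_1u,\ldots,M_ku$ has a zero coordinate.
\end{theorem}

The case of two matrices is the Alon--Jaeger--Tarsi problem \cite{AT},
solved for large $p$ by Nagy and Pach \cite{NP}. Nagy, Pach and Tomon
\cite{NPT} treated $k$ matrices under a condition of the shape
$p>(C\log p)^k$. The bound $4k$ is within a factor $2$ of best possible.
Indeed, for odd $p$ the complete graph on $p+1$ vertices is a union of
$(p+1)/2$ spanning trees and has no proper $p$-colouring.

For $N=1$ and $q=p$, Theorem \ref{main} requires $\lceil3p/2\rceil-1$
bases, so it does not settle the strong conjecture. That conjecture is the
first case of the following statement, which we leave open.

\begin{conj}
The union of any $N(p-1)+1$ linear bases of $\Z_p^n$ contains $N$ disjoint
additive bases.
\end{conj}

\section{Some tools}

Most of the facts collected here are known. Their proofs are short and we
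include them.

Fix an infinite field $K$ of characteristic $p$ and a $K$-vector space $V$
with basis $x_1,\ldots,x_n$. Let $S=S(V)=K[x_1,\ldots,x_n]$. A subscript $d$
on a graded space denotes its part of degree $d$. The ideal
$$
\im^{[q]}=(x_1^q,\ldots,x_n^q)
$$
does not depend on the basis. Let $\lambda(f)$ be the coefficient of
$(x_1\cdots x_n)^{q-1}$ in $f$. A form $f$ of degree $(q-1)n$ lies outside
$\im^{[q]}$ if and only if $\lambda(f)\ne0$.

For $a=(a_1,\ldots,a_n)\in\Z_q^n$ write $v(a)=\sum a_jx_j\in V$. The first
lemma is Olson's group algebra argument \cite{OL69}; see also \cite{ALM}.

\begin{lem}\label{olson}
Let $X$ be a sequence of $(q-1)n$ elements of $G=\Z_q^n$. If
$\prod_{a\in X}v(a)\notin\im^{[q]}$, then $X$ is an additive basis.
\end{lem}

\begin{proof}
Write $[a]$ for the element $a$ in the group algebra $K[G]$. The map
$x_j\mapsto[e_j]-1$ identifies $S/\im^{[q]}$ with $K[G]$. Under it, $[a]-1$
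is $v(a)$ plus terms of higher degree. All terms of degree greater than
$(q-1)n$ vanish, so that
$$
\prod_{a\in X}([a]-1)=c\prod_{j=1}^n([e_j]-1)^{q-1}=c\sum_{g\in G}[g],
$$
where $c=\lambda(\prod_{a\in X} v(a))\ne0$. The left side is supported on
$S_X^0$.
\end{proof}

The Hasse derivatives are defined by
$f(x+y)=\sum_\alpha(\partial^{(\alpha)}f)(x)\,y^\alpha$. Let $\Lambda$ be
the span of the $\partial^{(\alpha)}$ with all $\alpha_j<q$. These are the
operators obtained by applying, in the variables $y$, a linear functional
that vanishes on $(y_1^q,\ldots,y_n^q)$. Hence $\Lambda$ does not depend on
the basis. We give $\partial^{(\alpha)}$ degree $-|\alpha|$, write
$\Lambda_+$ for the part of negative degree, and identify $K$ with
$\Lambda/\Lambda_+$.

\begin{lem}\label{hasse}
The space $\Lambda$ is a commutative graded algebra, and the following hold.
\begin{itemize}
\item[(i)] $S$ is a free $\Lambda$-module on homogeneous generators of
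degree at least $(q-1)n$, and $\lambda(\Lambda_+S)=0$.
\item[(ii)] If a graded $\Lambda$-module $T$ vanishes in all degrees
$\le w$, then $\Tor_s^\Lambda(K,T)$ vanishes in all degrees $\le w-qs/2$.
\end{itemize}
\end{lem}

\begin{proof}
In one variable,
$\partial^{(a)}\partial^{(b)}=\binom{a+b}{a}\partial^{(a+b)}$. By Lucas'
theorem, $\Lambda$ is the tensor product of the algebras $K[D]/(D^p)$,
where $D=\partial_j^{(a)}$ and $a\le q/p$ is a power of $p$.

For $0\le a<q$ and $t\ge1$ we have
$\partial^{(a)}x^{qt-1}=(-1)^ax^{qt-1-a}$. Thus the monomials
$\prod_jx_j^{qt_j-1}$, $t_j\geq 1$, form a $\Lambda$-basis of $S$, and the
other monomials span $\Lambda_+S$. This proves (i).

Over $K[D]/(D^p)$, the module $K$ has a resolution by free modules of rank
one whose maps are alternately $D$ and $D^{p-1}$. The generator of its
$s$-th term has degree $-pas/2$ for even $s$ and $-pa(s-1)/2-a$ for odd $s$.
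Both numbers are at least $-qs/2$. The tensor product of these resolutions
is a free resolution of $K$ over $\Lambda$ whose $s$-th term has generators
of degree at least $-qs/2$. Tensoring it with $T$ gives (ii).
\end{proof}

Let $(M_y)$ be a family of subspaces of a vector space $M$, indexed by a
finite poset. Its {\em chain complex} $C$ is given by $C^0=M$ and
$$
C^s=\bigoplus_{y_1<\cdots<y_s}M/(M_{y_1}+\cdots+M_{y_s}).
$$
The map $C^s\to C^{s+1}$ is the usual alternating sum of the natural
projections. Then $H^0(C)=\bigcap_yM_y$. We call the family, or its complex,
{\em acyclic} if $H^s(C)=0$ for all $s\ge1$.

\begin{lem}\label{cone}
\begin{itemize}
\item[(i)] If some $z$ is comparable with all elements and $M_z=0$, then
the family is acyclic.
\item[(ii)] Let $y<z$ and $M_z\subset M_y$. If every element comparable
with $y$ is comparable with $z$, then deleting $y$ does not change the
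cohomology.
\item[(iii)] Let $0\to Z\to C^1\to\cdots\to C^l\to0$ be an exact sequence of
modules. Let $(\mathcal H_s)_{s\ge0}$ be a homological functor, so that
short exact sequences give long exact sequences. If
$\mathcal H_{s-1}(C^s)=0$ for all $s\geq 1$, then $\mathcal H_0(Z)=0$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), adjoining $z$ to a chain does not change its summand. So $C$ is the
mapping cone of an isomorphism, and is exact. In (ii), the chains containing
$y$ span a subcomplex which is exact for the same reason, and the quotient
is the complex without $y$. For (iii), let $Z^s$ be the kernel of
$C^s\to C^{s+1}$. The exact sequences
$\mathcal H_s(Z^{s+1})\to\mathcal H_{s-1}(Z^s)\to\mathcal H_{s-1}(C^s)$ give
$\mathcal H_{s-1}(Z^s)=0$ by descending induction on $s$.
\end{proof}

For Theorem \ref{avoid}, and only there, we also need the algebra
$\Omega(V)=S\otimes\bigwedge(dx_1,\ldots,dx_n)$ of polynomial differential
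forms. Both $x_j$ and $dx_j$ are given degree $1$. From now on $R=R(V)$
denotes either $S(V)$ or $\Omega(V)$.

For a subspace $F\subset V$, let $\ia_F$ be the ideal of $R$ generated by
$F$ in the first case, and by $F$ and $dF$ in the second. Then
$R/\ia_F=R(V/F)$. If $x_1,\ldots,x_r$ is a basis of $F$, then $\ia_F^t$ is
spanned by the monomials with at least $t$ factors $x_j$ or $dx_j$, $j\le r$.

Let $W_1,\ldots,W_m$ be subspaces of $V$. When $R=\Omega(V)$ we always
assume that $\dim W_i\le1$. For nonempty $I\subset[m]=\{1,\ldots,m\}$ put
$$
F_I=\sum_{i\in I}W_i,\qquad J_I=\ia_{F_I}^{|I|},\qquad
J=\ia_{W_1}\cdots\ia_{W_m}.
$$
For polynomials, the next lemma is due to Conca and Herzog \cite{CH}.

\begin{lem}\label{ch}
We have $J=\bigcap_IJ_I$.
\end{lem}

\begin{proof}
Clearly $J\subset\bigcap J_I$, with equality if $m\le1$ or $n=0$. We use
induction on $m+n$. Let $f\ne0$ be a homogeneous element of $\bigcap J_I$.

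{\it Case 1.} $R=S(V)$.

We may assume that $F_{[m]}=V$, since otherwise all the ideals are extended
from $S(F_{[m]})$. Then $\deg f\ge m$. Choose $x\in V$, $x\neq 0$, outside
every $F_I\ne V$. By induction in $V/Kx$, we have $f-xg\in J$ for a form $g$
of degree $\deg f-1$. Let $I\ne[m]$. Then $xg\in J_I$. If $F_I\ne V$, this
gives $g\in J_I$. If $F_I=V$, then $g\in J_I$ because $\deg g\ge|I|$. By
induction, $g\in\prod_{j\ne i}\ia_{W_j}$ for every $i$. Hence
$xg\in\sum_iW_ig\subset J$.

{\it Case 2.} $R=\Omega(V)$.

Since $0\neq f\in J_{\{m\}}$, we have $W_m=Kx$ with $x\ne0$, and
$f=xg+dx\,g'$. Put $J'=\prod_{i<m}\ia_{W_i}$, and let bars denote images in
$\Omega(V/Kx)$. For nonempty $I\subset[m-1]$, compare monomials in a basis
of $V$ adapted to $Kx\subset F_{I\cup\{m\}}$. From $f\in J_{I\cup\{m\}}$ we
get $\overline{g'}\in\overline{J_I}$. By induction
$\overline{g'}\in\overline{J'}$, so after changing $g$ we may assume that
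$g'\in J'$.

Now $xg\in\bigcap J_I$. It follows that $g\in J_I$ for all nonempty
$I\subset[m-1]$: use $xg\in J_I$ if $x\notin F_I$, and
$xg\in J_{I\cup\{m\}}$ if $x\in F_I$. By induction $g\in J'$, and so
$f\in J$.
\end{proof}

\section{The main result}

The proofs rest on the fact that the intersection in Lemma \ref{ch} is the
beginning of a resolution indexed by chains of flats. This is an elementary
relative of the vanishing theorems in \cite{BR,ESV}, and its proof extends
the induction of Conca and Herzog. For a flat $F$ put
$m(F)=|\{i:W_i\subset F\}|=m-w(F)$.

\begin{lem}\label{resolution}
Assume that all $W_i$ are nonzero. Then the family $(\ia_F^{m(F)})$ in $R$,
indexed by the nonzero flats, is acyclic and has intersection $J$.
\end{lem}

\begin{proof}
We first prove that the family $(J_I)$, indexed by all nonempty
$I\subset[m]$, is acyclic. Here zero subspaces are allowed. Let $C$ be its
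chain complex. We use induction on $m+n$, the case $m=0$ being trivial.

If $V=F_{[m]}\oplus V'$ with $V'\ne0$, then $C$ is the tensor product of
$R(V')$ with the complex formed in $F_{[m]}$, and we are done. So assume that
$F_{[m]}=V$. In degrees less than $m$ the ideal $J_{[m]}$ vanishes, and $C$
is acyclic there by Lemma \ref{cone}(i). This also settles the case $n=0$.

Fix $s\ge1$. Let $\mathfrak p$ be a prime ideal of $S$ other than
$(x_1,\ldots,x_n)$, and put $I_0=\{i:W_i\subset\mathfrak p\}\ne[m]$. If
$I\not\subset I_0$, then $J_I$ becomes the unit ideal at $\mathfrak p$. Hence
$C_{\mathfrak p}$ is a localization of the complex of $(W_i)_{i\in I_0}$,
which is acyclic by induction. The finitely generated graded $S$-module
$H^s(C)$ therefore has finite length. Thus
\begin{equation}\label{large}
H^s(C)_d=0\quad\mbox{for all large $d$.}
\end{equation}

Choose $x\in V$, $x\ne0$, outside every $F_I\neq V$. Let $\overline C$ be
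the complex formed with the images of the $W_i$ in $V/Kx$. Consider the
summand $T$ of $C$ belonging to a chain, and the corresponding summand
$\overline T$ of $\overline C$. If the chain contains a set $I$ with
$F_I=V$, then $T$ and $\overline T$ vanish in all degrees $\ge m$.
Otherwise the spaces $F_I$ of the chain lie in a common complement of $Kx$,
so that $T\cong\overline T\otimes R(Kx)$. Hence for $d\ge m$ we have an exact
sequence of complexes
\begin{equation}\label{ses}
0\to C_d\stackrel{x}{\longrightarrow}C_{d+1}\to(C/xC)_{d+1}\to0.
\end{equation}
If $R=S(V)$, then $C/xC=\overline C$. If $R=\Omega(V)$, the same description
of the summands gives an exact sequence
$$
0\to\overline C_d\stackrel{dx}{\longrightarrow}(C/xC)_{d+1}
\to\overline C_{d+1}\to0.
$$
By induction $\overline C$ is acyclic, and by Lemma \ref{ch} the space
$H^0(\overline C)$ is the image of $J$. In both cases it follows that
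$(C/xC)_{d+1}$ is acyclic and that its $H^0$ is the image of
$J_{d+1}=H^0(C)_{d+1}$. So all connecting maps of (\ref{ses}) vanish, and
$x:H^s(C)_d\to H^s(C)_{d+1}$ is injective for $d\ge m$. By (\ref{large}),
$H^s(C)=0$.

It remains to pass to flats. The {\em closure} of $I$ is
$I^*=\{i:W_i\subset F_I\}$, and $J_{I^*}\subset J_I$. Delete the sets
$I\ne I^*$ one at a time, in order of decreasing size. When $I$ is reached,
all remaining sets strictly above it are closed, and so contain $I^*$. Thus
Lemma \ref{cone}(ii) applies with $y=I$ and $z=I^*$. The sets left at the
end correspond to the nonzero flats $F$, with $|I|=m(F)$.
\end{proof}

We now obtain the algebraic form of Theorem \ref{hall}. The idea of counting
degrees along a complex whose maps alternate between $D$ and $D^{p-1}$
appears in Keevash's proof \cite{KE}, which builds on that of Yu. Here Lemma
\ref{resolution} limits the number of steps to the length of a chain of
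flats.

\begin{lem}\label{key}
Let $W_1,\ldots,W_m$ be subspaces of $V$ satisfying (\ref{cond}) for every
flat $F\ne V$. Let $E_i$ be a spanning set of $W_i$. Then there are a set $I$
of $(q-1)n$ indices and vectors $v_i\in E_i$ such that
$\prod_{i\in I}v_i\notin\im^{[q]}$.
\end{lem}

\begin{proof}
We may discard the zero subspaces. Let $P\subset S$ be the span of all
products $\prod_{i\in I}v_i$ with $I\subset[m]$ and $v_i\in W_i$, the empty
product included. Put $\delta=(q-1)n$. By multilinearity it suffices to show
that $\lambda(P_\delta)\ne0$.

For a flat $F$, let $P_F$ be the span of all products of vectors of $V$ in
which at most $w(F)$ factors lie outside $F$. In a basis adapted to $F$, it
is spanned by the monomials of degree at most $w(F)$ in the variables
outside $F$. So $P_F$ is a graded $\Lambda$-submodule of $S$. Note that $P_0$
is the space $S_{\le m}$ of polynomials of degree at most $m$, and that
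$P_V=S$.

We claim that the family $(P_F)$, indexed by all flats, is acyclic with
intersection $P$. In degrees greater than $m$ this follows from Lemma
\ref{cone}(i), since $P_0$ and $P$ vanish there. In degrees at most $m$ the
chains containing the flat $0$ contribute nothing. Take a new variable $z$,
and apply Lemma \ref{resolution} to the subspaces $W_i\oplus Kz$ of
$V\oplus Kz$. Setting $z=1$ identifies $S(V\oplus Kz)_m$ with $S_{\le m}$.
It takes $J_m$ to $P$ and $(\ia_{F\oplus Kz}^{m(F)})_m$ to
$P_F\cap S_{\le m}$. This proves the claim.

We thus have a finite exact sequence of graded $\Lambda$-modules
\begin{equation}\label{res}
0\to S/P\to C^1\to C^2\to\cdots,
\end{equation}
where $C^s$ is the direct sum of the modules
$$
T=S/(P_{F_1}+\cdots+P_{F_s}),\qquad
F_1\subsetneq\cdots\subsetneq F_s\subsetneq V.
$$

Fix such a chain, and put $F=F_1$ and $r=\dim F$. Choose a basis
$y_1,\ldots,y_n$ of $V$ such that each $F_i$ is spanned by an initial
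segment. Then $\Lambda=\Lambda'\otimes\Lambda''$, where $\Lambda'$ acts on
$y_1,\ldots,y_r$ and $\Lambda''$ on the other variables. Whether a monomial
lies in $P_{F_i}$ does not depend on its first $r$ exponents. Hence
$$
T=S(F)\otimes T'',
$$
where $T''$ is a graded $\Lambda''$-module vanishing in all degrees
$\le w(F)$. As $S(F)$ is free over $\Lambda'$, the K\"unneth formula gives
$$
\Tor^\Lambda_{s-1}(K,T)=
\big(K\otimes_{\Lambda'}S(F)\big)\otimes\Tor^{\Lambda''}_{s-1}(K,T'').
$$
By Lemma \ref{hasse}, this space vanishes in all degrees up to
$$
(q-1)r+w(F)-\frac q2(s-1).
$$
Since $s\le h(F)$, this number is at least $\delta$ by (\ref{cond}).

Now apply Lemma \ref{cone}(iii) to (\ref{res}), with
$\mathcal H_s=\Tor_s^\Lambda(K,\,\cdot\,)_\delta$. We get
$(K\otimes_\Lambda S/P)_\delta=0$, that is,
$$
S_\delta=P_\delta+(\Lambda_+S)_\delta.
$$
The functional $\lambda$ is nonzero on $S_\delta$ and vanishes on
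$\Lambda_+S$. Therefore $\lambda(P_\delta)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
Extending scalars to $K$ changes neither the inclusions between flats nor
their dimensions. Apply Lemma \ref{key} with $E_i=v(A_i)$, and then Lemma
\ref{olson}.
\end{proof}

Applied to $N$ copies of $V$, Lemma \ref{key} yields disjoint products.

\begin{lem}\label{packing}
Let $v_1,\ldots,v_m\in V$. Assume that at least
$(N(q-1)+q/2)\codim F$ of these vectors lie outside $F$, for every subspace
$F$ spanned by some of them, $F=0$ included. Then there are disjoint sets
$I_1,\ldots,I_N\subset[m]$ of size $(q-1)n$ such that
$\prod_{i\in I_j}v_i\notin\im^{[q]}$ for all $j$.
\end{lem}

\begin{proof}
Write $v^{(j)}$ for the copy of $v$ in the $j$-th summand of $V^N$. Put
$E_i=\{v_i^{(1)},\ldots,v_i^{(N)}\}$, and let $W_i$ be its span. The flats
are the spaces $F^N$, where $F$ is spanned by some of the $v_i$. If $F$ has
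codimension $c\geq 1$, then
$$
\codim F^N=Nc,\qquad h(F^N)\le c,\qquad w(F^N)\ge(q-1)Nc+\frac q2\,c.
$$
So (\ref{cond}) holds. By Lemma \ref{key} there are disjoint sets
$I_1,\ldots,I_N$ such that the product $\prod_j\prod_{i\in I_j}v_i^{(j)}$ has
a nonzero coefficient at the monomial in which all $Nn$ variables have
exponent $q-1$. Different values of $j$ involve different variables, so this
coefficient is
$$
\prod_{j=1}^N\lambda\Big(\prod_{i\in I_j}v_i\Big).
$$
Every factor is therefore nonzero, which also forces $|I_j|=(q-1)n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a surjection $\pi:\Z_q^n\to G$. It induces an isomorphism
$\Z_p^n\to G/pG$. Lift the terms of $A$ to elements $a_1,\ldots,a_m$ of
$\Z_q^n$. The vectors $v(a_i)$ coming from any one generating set span $V$,
so at least $\codim F$ of them lie outside a given subspace $F$. Hence Lemma
\ref{packing} applies. By Lemma \ref{olson}, the sequences $(a_i)_{i\in I_j}$
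are additive bases of $\Z_q^n$. Their images under $\pi$ are the required
additive bases of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minmax}]
Take $q=p$. The permanent attached to a sequence $X$ of $(p-1)n$ vectors is
$((p-1)!)^n\lambda(\prod_{a\in X}v(a))$. Thus $X$ is a permanental basis if
and only if $\prod_{a\in X}v(a)\notin\im^{[p]}$. Since $p/2\le p-1$, Lemma
\ref{packing} gives at least $\lfloor\sigma(A)/(p-1)\rfloor-1$ disjoint
permanental bases.

Conversely, a product of more than $(p-1)\dim F$ vectors of a subspace $F$
lies in $\im^{[p]}$. So a permanental basis has at least $(p-1)\codim F$
terms outside $F$. If $A$ contains $N$ disjoint ones, then
$\sigma(A)\ge N(p-1)$.
\end{proof}

\section{Forbidden values}

Theorem \ref{avoid} comes from the case $R=\Omega(V)$ of Lemma
\ref{resolution}. Differential forms were used by Wu and Yang \cite{WY} for
products of linear forms in characteristic zero. Their use in questions
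about Frobenius powers is familiar from work of Hara \cite{HA}. In this
section $q=p$.

\begin{lem}\label{dual}
Let $\ell_1,\ldots,\ell_t\in V$ be nonzero and let $b_1,\ldots,b_t\ge0$ be
integers. Assume that
$\sum_{i:\,\ell_i\in F}(b_i+1)\le p(\dim F+1)/2$ for every subspace $F$
spanned by some of the $\ell_i$. Then
$\prod_i\ell_i^{b_i}\notin\im^{[p]}$.
\end{lem}

\begin{proof}
Let $W_1,\ldots,W_m$ consist of $b_i+1$ copies of the line $K\ell_i$ for each
$i$, and put $\Omega=\Omega(V)$. Since $d\ell_i\wedge d\ell_i=0$, every
element of $J$ is divisible by $\prod\ell_i^{b_i}$. So it suffices to find
$f\,dx_1\cdots dx_n\in J$ with $\lambda(f)\ne0$.

Lemma \ref{resolution} gives a finite exact sequence
$0\to\Omega/J\to C^1\to C^2\to\cdots$. All its maps commute with the exterior
derivative $d$ and with multiplication by $x_1^p,\ldots,x_n^p$. For a term
$M$ of this sequence, or a kernel of one of its maps, let
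$\mathcal K(M)=M\otimes\bigwedge(e_1,\ldots,e_n)$ be the total complex of $d$
and of the Koszul differential $e_j\mapsto x_j^p$. Up to isomorphism it does
not depend on the basis of $V$. Give each $e_j$ degree $p$. If $\omega$ is a
$g$-form and $L\subset[n]$, give $\omega\otimes e_L$ the {\em level}
$n-g+|L|$. The total differential preserves the degree and lowers the level
by one. Let $\mathcal H_s(M)$ be the homology of $\mathcal K(M)$ in level $s$
and degree $pn$. This is a homological functor.

Let $T$ be the summand of $C^s$ belonging to a chain
$0\ne F_1\subsetneq\cdots\subsetneq F_s$. We claim that
$\mathcal H_{s-1}(T)=0$. Put $F=F_s$ and $r=\dim F$, so that $s\le r$. In a
basis $y_1,\ldots,y_n$ adapted to the chain, we have
$$
T=T'\otimes\Omega(Ky_{r+1})\otimes\cdots\otimes\Omega(Ky_n),
$$
where $T'$ is a quotient of $\Omega(F)$. The complex $\mathcal K(T)$ factors
in the same way. For one variable $y$, the homology of
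$\mathcal K(\Omega(Ky))$ is that of $\Omega(Ky)/(y^p)$ under $d$. It is
spanned by $1$ and $y^{p-1}dy$, which have degree at most $p$. Suppose that
$\mathcal H_{s-1}(T)\ne0$. By the K\"unneth formula, the complex
$\mathcal K(T')$, formed in $r$ variables, then has a nonzero homology class
of degree at least $pr$ and level at most $s-1$.

Give $y_j$ and $dy_j$ the $j$-th unit vector as multidegree. Then $T'$ is a
direct sum of multihomogeneous parts $\Omega(F)_\alpha$, all with
$|\alpha|<m(F)$. The complex $(\Omega(F)_\alpha,d)$ is a tensor product of
complexes in one variable, and it is exact unless $\alpha=p\beta$ for an
integer vector $\beta$. In that case it contains nonzero $g$-forms only for
$g\le|\beta|$. Filtering $\mathcal K(T')$ by $|L|$, we therefore find
$\beta$, $g$ and $L$ such that
$$
p|\beta|<m(F),\qquad g\le|\beta|,\qquad |\beta|+|L|\ge r,\qquad
r-g+|L|\le s-1.
$$
As $m(F)\le p(r+1)/2$, the first inequality gives $2|\beta|\le r$. The others
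then give
$$
s-1\ge2(r-|\beta|)\ge r\ge s,
$$
a contradiction. This proves the claim.

By Lemma \ref{cone}(iii), $\mathcal H_0(\Omega/J)=0$. Hence
$(x_1\cdots x_n)^{p-1}dx_1\cdots dx_n$ is the sum of an $n$-form in $J$, an
exact form, and a form with coefficient in $\im^{[p]}$. The functional
$\lambda$ vanishes on the coefficients of the last two, so it is nonzero on
the coefficient of the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
The homogeneous part of highest degree of
$Q=\prod_i\prod_{b\in B_i}(\ell_i-b)$ is $\prod_i\ell_i^{|B_i|}$. By Lemma
\ref{dual} it contains a monomial with all exponents less than $p$. This
monomial survives the reduction of $Q$ modulo the polynomials $x_j^p-x_j$.
So $Q(u)\ne0$ for some $u\in\Z_p^n$.

For the last assertion, take the rows of $M_1,\ldots,M_k$ as the forms and
put $B_i=\{0\}$. A space $F$ contains at most $k\dim F$ of these rows, and
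$2k\dim F\le p(\dim F+1)/2$ when $p\ge4k$.
\end{proof}

\end{document}
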